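\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\perim}{\operatorname{perim}}
\newcommand{\comps}{\operatorname{comps}}
\newcommand{\runs}{\operatorname{runs}}

\title[The perimeter bound for triangular billiards]{A short proof of the perimeter bound for cycles in a triangular-grid billiards system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant and Jiradilok conjectured that the billiards system of a polygon $P$ in the triangular grid has at most $(\perim(P)+2)/4$ trajectories. Zhu proved this, and described the primitive equality cases, by means of a surgery on self-overlapping polygons. We give a short proof of both statements in which the polygon is never modified. Labeling each unit segment of the boundary by the trajectory that hits it produces a cyclic word. Two patterns cannot occur among the restrictions of this word, and an induction then shows that the word has many runs.
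\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Tile the plane by unit equilateral triangles, called \emph{cells}, so that one family of grid lines is horizontal. The sides of the cells are \emph{panes}, and a (simple) \emph{grid polygon} is a union of cells homeomorphic to a closed disk.

Defant and Jiradilok \cite{DJ} attached a billiards system to each grid polygon $P$. In every cell of $P$, join the midpoints of the sides by three segments, directed at angles $60^\circ$, $180^\circ$, and $300^\circ$ so that they form a directed triangle. These segments line up into maximal directed segments called \emph{beams}. Number the boundary panes $1,\ldots,n$ clockwise. One beam starts and one beam ends at the midpoint of each of them. If the beam starting on pane $i$ ends on pane $\pi(i)$, then $\pi$ is the \emph{billiards permutation} of $P$. Its cycles are the closed paths followed by light when the boundary panes are mirrors. A closed path needs all three directions, so every cycle has length at least $3$.

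Write $\perim(P)=n$, and let $\cyc(P)$ be the number of cycles of $\pi$. The polygon is \emph{primitive} if it cannot be cut in two along a single interior pane. The first bound relating these quantities was the following.

\begin{theorem}[{\cite[Theorem~1.2]{DJ}}]
Every grid polygon $P$ satisfies $\cyc(P)\le \frac27\left(\perim(P)+\frac32\right)$.
\end{theorem}

Defant and Jiradilok conjectured a stronger bound, which is attained by trees of unit hexagons. Zhu established it in the following form.

\begin{theorem}[\cite{Zhu}]\label{thm_main}
Every grid polygon $P$ satisfies
\[
    \cyc(P)\le\frac{\perim(P)+2}{4}.
\]
For primitive $P$, equality holds if and only if exactly two cycles of $\pi$ have length $3$ and all others have length $4$.
\end{theorem}

Zhu's proof removes a cycle by collapsing cells that it crosses. The result may overlap itself or split into pieces joined at vertices. The argument therefore needs a class of generalized grid polygons, a construction of the collapse through trees of horizontal strips, and estimates along shortest grid paths to control the number of pieces.

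We prove Theorem~\ref{thm_main} without these tools. Label each boundary pane by its cycle, and count the \emph{runs} of the resulting cyclic word, that is, its maximal blocks of equal letters. We show that there are at least $4\cyc(P)-2$ runs whenever $\cyc(P)\ge2$. This is stronger than the bound on the perimeter, and it is easier to prove by induction: to remove a cycle, one just erases a letter.

The outline of the induction is due to Zhu, who removes a cycle of length at least $4$ and examines an outermost remaining piece, and who credits Evan Chen with the observation behind the removal of cycles. Lemma~\ref{lem_three_runs} below is an analogue for runs of two earlier results. One is that a triangular trajectory meets at most one other, which then has the opposite orientation \cite[Lemma~2.1]{DJ}. The other is Zhu's classification of polygons with only $3$-cycles \cite[Section~3]{Zhu}. Our proof uses no result from either paper.

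Section~\ref{sec_prelim} contains all the geometry that we need. In Section~\ref{sec_perim}, we count runs, deduce Theorem~\ref{thm_main}, and check that the argument also covers Zhu's generalized grid polygons. Section~\ref{sec_future} gives a consequence for minimal membranes and mentions some open problems.

\section{Preliminaries}\label{sec_prelim}

Fix a grid polygon $P$. Apart from the three directions of the beams and the fact that $P$ is a disk, we use only the following properties, which are immediate from the construction.
\begin{itemize}
    \item[(B1)] Three beams pass through each cell, and any two of them meet.
    \item[(B2)] The midpoint of an interior pane lies on two beams, each of which passes through both adjacent cells.
    \item[(B3)] If two distinct beams meet, then they have different directions and only one common point.
\end{itemize}

\begin{lemma}\label{lem_crossing}
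Two beams with four distinct endpoints meet if and only if their endpoints alternate around the boundary. If $i,j,\pi(i),\pi(j)$ are distinct and in clockwise order, then the direction of the beam from $j$ is that of the beam from $i$ rotated clockwise by $120^\circ$.
\end{lemma}

\begin{proof}
The beam from $i$ cuts the disk $P$ into a left part and a right part. By (B3), the other beam meets it at most once, and transversally. So they meet exactly when the other beam has an endpoint in each part. In the stated order, the beam from $j$ passes from the left part to the right part. Of the three available directions, only the one claimed points to the right.
\end{proof}

From now on, we regard each cycle of $\pi$ as a set of boundary panes.

\begin{definition}
Let $S$ be a nonempty set of cycles. Its \emph{word} $W(S)$ is the union of these cycles in clockwise cyclic order, with each pane labeled by its cycle. An \emph{arc} of $W(S)$ is a nonempty proper subset whose elements are consecutive in $W(S)$. We call $S$ \emph{connected} if no arc of $W(S)$ is a union of cycles.

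Suppose that $|S|\ge2$. A \emph{run} of $c\in S$ is a maximal arc of $W(S)$ contained in $c$. The total number of runs in $W(S)$ is denoted $\runs(S)$, and the cyclic sequence of their labels is the \emph{pattern} of $S$.
\end{definition}

This is the usual notion of connectedness for set partitions. Note that erasing a cycle from a word cannot increase the number of runs of any other cycle.

For example, the first polygon pictured in \cite{Zhu} has cycles $a=(1\;6\;4\;9)$, $b=(2\;5\;8)$, and $c=(3\;10\;7)$. The word of $\{a,b,c\}$ is $abcabacbac$, which has ten runs. The word of $\{a,c\}$ is $acaacac$, which has six runs and pattern $acacac$.

The next lemma translates between the word and the shape of $P$. It supplies the connectedness needed for the inequality, and it is also how primitivity enters the equality case.

\begin{lemma}\label{lem_cut}
Split the boundary panes of $P$ into complementary arcs $U$ and $V$, each containing a whole cycle. Then at least two beams have one end in $U$ and the other in $V$. If there are exactly two, then $P$ is not primitive. In particular, the set of all cycles of $\pi$ is connected.
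\end{lemma}

\begin{proof}
Call a beam a \emph{$U$-beam} if both of its ends are in $U$, a \emph{$V$-beam} if both are in $V$, and a \emph{bridge} otherwise. Suppose that there are at most two bridges. By Lemma~\ref{lem_crossing}, no $U$-beam meets a $V$-beam. So (B1) shows that every cell is crossed by a $U$-beam or a $V$-beam, but not by both.

Both kinds of cell occur, so some interior pane $p$ lies between cells of different kinds. By (B2), the two beams through its midpoint are bridges. Thus there are exactly two bridges. They meet only once, so $p$ is the only pane between cells of different kinds. The kind changes an even number of times around an interior vertex, so both endpoints of $p$ are on the boundary. Hence $p$ cuts $P$ in two.

For the last assertion, an arc that is a union of cycles would give a splitting with no bridges.
\end{proof}

We now find the restrictions that the three directions impose on the words.

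\begin{lemma}\label{lem_one_way}
Let $I_1,I_2,I_3,I_4$ be sets of boundary panes lying in four disjoint arcs, in clockwise order. Suppose that some cycle is contained in $I_2\cup I_4$ and meets both $I_2$ and $I_4$. Then there cannot be both a beam from $I_1$ to $I_3$ and a beam from $I_3$ to $I_1$.
\end{lemma}

\begin{proof}
The given cycle has a beam from $I_2$ to $I_4$ and a beam from $I_4$ to $I_2$. If the conclusion fails, we can therefore choose a beam $e_t$ from $I_t$ to $I_{t+2}$ for every $t$ modulo $4$. By Lemma~\ref{lem_crossing}, passing from $e_t$ to $e_{t+1}$ rotates the direction clockwise by $120^\circ$. This is impossible, because four such rotations do not restore the original direction.
\end{proof}

\begin{lemma}\label{lem_patterns}
No set of two cycles has pattern $abab$, and no set of three cycles has pattern $abcabcabc$.
\end{lemma}

\begin{proof}
In the pattern $abab$, the cycle $a$ has beams in both directions between its two runs, contrary to Lemma~\ref{lem_one_way}.

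In the pattern $abcabcabc$, call the runs $X_1,\ldots,X_9$, with indices modulo $9$. Applying Lemma~\ref{lem_one_way} to
\[
    X_t,\quad X_{t+1},\quad X_{t+3},\quad X_{t+4}\cup X_{t+7}
\]
shows that beams between $X_t$ and $X_{t+3}$ can go only one way. Each cycle enters and leaves each of its three runs. So it either has a beam from $X_t$ to $X_{t+3}$ for each of its runs $X_t$, or a beam from $X_{t+3}$ to $X_t$ for each of them. Two of the three cycles are of the same type, and after shifting indices, these are the cycles containing $X_1$ and $X_2$.

For $t=1,2,3$, choose a beam $e_t$ between $X_t$ and $X_{t+3}$. Then $e_1$ and $e_2$ cross $e_3$ from the same side, so they have the same direction by Lemma~\ref{lem_crossing}. But their endpoints alternate, so they meet, contradicting (B3).
\end{proof}

\section{Runs and the perimeter of a grid polygon}\label{sec_perim}

We will deduce both parts of Theorem~\ref{thm_main} from the following statement.

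\begin{theorem}\label{thm_runs}
If $S$ is a connected set of at least two cycles, then
\[
    \runs(S)\ge4|S|-2.
\]
\end{theorem}

The plan is to erase a cycle with at least four runs. Our first lemma covers the case where there is no such cycle, and our second covers the case where erasing it destroys connectedness.

\begin{lemma}\label{lem_three_runs}
Let $S$ be a connected set of at least two cycles, each with at most three runs in $W(S)$. Then $S$ consists of two cycles and has pattern $ababab$.
\end{lemma}

\begin{proof}
The \emph{gaps} of $a\in S$ are the maximal arcs of $W(S)$ disjoint from $a$. There are as many gaps of $a$ as runs of $a$. Say that $b\in S$ \emph{interlaces} $a$ if it meets at least two gaps of $a$. This is equivalent to $\runs(\{a,b\})\ge4$, so the relation is symmetric. By Lemma~\ref{lem_patterns} and the hypothesis, an interlacing pair has pattern $ababab$. In that case $a$ has three gaps, and $b$ has exactly one run in each.

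Suppose that two cycles $b$ and $c$ both interlace $a$. If their runs come in the same order in all three gaps of $a$, then $\{a,b,c\}$ has pattern $abcabcabc$, up to exchanging $b$ and $c$. Otherwise, up to symmetry, the three orders are $bc,bc,cb$, and $\{b,c\}$ has the cyclic pattern $bcbc$. Both contradict Lemma~\ref{lem_patterns}. So each cycle interlaces at most one other.

Now fix $a\in S$. A gap of $a$ is not a union of cycles, so some $b$ interlaces $a$. Removing the six alternating runs of $a$ and $b$ from $W(S)$ leaves at most six arcs, any two of which lie in different gaps of $a$ or in different gaps of $b$. No further cycle interlaces $a$ or $b$, so each of these arcs is a union of cycles. Since $S$ is connected, there are no such arcs.
\end{proof}

Write $S-c$ for $S\setminus\{c\}$, and suppose that $S$ is connected but $S-c$ is not. A \emph{pocket} of $c$ is an arc $U$ of $W(S)$, with complement $V$, such that every cycle of $S-c$ lies in $U$ or in $V$, and each of $U$ and $V$ contains at least one of these cycles. Pockets exist because $S-c$ is not connected. If $U$ is a pocket that is minimal under inclusion, then its first and last panes are not in $c$.

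\begin{lemma}\label{lem_split}
In this situation, let $U$ be a minimal pocket with complement $V$. Let $S_U$ consist of $c$ and the cycles contained in $U$, and define $S_V$ in the same way. Then $S_U$, $S_V$, and $S_U-c$ are connected, and
\[
    \runs(S)\ge\runs(S_U)+\runs(S_V)-2.
\]
\end{lemma}

\begin{proof}
Since $S$ is connected, $c$ meets both $U$ and $V$. Suppose that $W(S_U)$ splits into two arcs that are unions of cycles. The one not containing $c$ lies in $U$, and because $c$ meets $V$, it is also an arc of $W(S)$. This contradicts the connectedness of $S$. So $S_U$ is connected, and the same argument applies to $S_V$.

Next suppose that $W(S_U-c)$ splits into two arcs that are unions of cycles. Take the one not containing the first pane of $U$. The smallest subarc of $U$ containing it is a pocket, contradicting the minimality of $U$. So $S_U-c$ is connected.

The first and last panes of $U$ belong to cycles that do not meet $V$, so every run of $W(S)$ lies in $U$ or in $V$. Say that $u$ runs lie in $U$ and $v$ runs lie in $V$. The word $W(S_U)$ consists of $U$ followed by a block of panes of $c$, so $\runs(S_U)\le u+1$. Likewise $\runs(S_V)\le v+1$. Adding these gives the inequality.
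\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_runs}]
We use induction on $|S|$. If every cycle has at most three runs, Lemma~\ref{lem_three_runs} gives $|S|=2$ and $\runs(S)=6$. So let $c\in S$ have at least four runs. If $|S|=2$, then $\runs(S)\ge8$. If $|S|\ge3$ and $S-c$ is connected, then
\[
    \runs(S)\ge\runs(S-c)+4\ge4|S|-2.
\]
Otherwise, take $S_U$ and $S_V$ from Lemma~\ref{lem_split}. Each has at least two cycles and $|S_U|+|S_V|=|S|+1$, so both are smaller than $S$. Hence
\[
    \runs(S)\ge(4|S_U|-2)+(4|S_V|-2)-2=4|S|-2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Every run contains a pane, and a single cycle has at least three panes. So Theorem~\ref{thm_runs} gives
\begin{equation}\label{eq_length}
    |W(T)|\ge4|T|-2\quad\text{for every connected set of cycles }T,
\end{equation}
with strict inequality when $|T|=1$. The set $S$ of all cycles is connected by Lemma~\ref{lem_cut}. Thus $n\ge4|S|-2$, which is the required inequality.

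We have $n-4|S|=\sum_{c\in S}(|c|-4)$. Hence, if no cycle is longer than $4$, equality holds exactly when there are two $3$-cycles. It remains to derive a contradiction from the assumptions that $P$ is primitive, that $n=4|S|-2$, and that some cycle $c$ has $|c|\ge5$.

Under these assumptions $|S|\ge2$ and $|W(S-c)|\le n-5<4|S-c|-2$, so $S-c$ is not connected by \eqref{eq_length}. Take $U$, $V$, $S_U$, and $S_V$ as in Lemma~\ref{lem_split}, and put $d=|S_U-c|$. Theorem~\ref{thm_runs} gives
\[
    |V|+1\ge\runs(S_V)\ge4(|S|-d)-2=n-4d,
\]
so $|U|\le4d+1$. On the other hand, $|U\setminus c|\ge4d-2$ by \eqref{eq_length} applied to $S_U-c$. Therefore $c$ has at most three panes in $U$.

Since $P$ is primitive, Lemma~\ref{lem_cut} gives more than two beams between $U$ and $V$. All of them belong to $c$, so $c$ enters $U$ at least twice. One of its visits to $U$ must then consist of a single pane $p$. That is, there is a beam from $V$ to $p$ and a beam from $p$ to $V$.

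Let $U_-$ and $U_+$ be the parts of $U$ before and after $p$. Each contains a pane outside $c$, namely an end pane of $U$. Since $S_U-c$ is connected, one of its cycles meets both $U_-$ and $U_+$. This contradicts Lemma~\ref{lem_one_way} for the sets $V,\,U_-,\,\{p\},\,U_+$.
\end{proof}

Zhu also proves a version of Theorem~\ref{thm_main} for polygons that overlap themselves, and our argument covers it. Define a \emph{fold-free disk} to be a triangulated closed disk with a map $f$ to the plane that sends each triangle affinely onto a cell, and sends triangles sharing an edge to distinct cells. Beams are defined by following the directed segments from triangle to triangle so that their images stay straight. The \emph{generalized grid polygons} of \cite[Section~2]{Zhu} are wedges, along boundary vertices, of fold-free disks with six triangles at every interior vertex. We do not need the condition on interior vertices.

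\begin{corollary}\label{cor_general}
Theorem~\ref{thm_main} holds for every fold-free disk. Consequently, a wedge $P$ of $\comps(P)$ fold-free disks satisfies
\[
    \cyc(P)\le\tfrac14\bigl(\perim(P)+2\comps(P)\bigr).
\]
\end{corollary}

\begin{proof}
Adjacent triangles map to opposite sides of a pane, so we can orient the disk to make $f$ preserve orientation on every triangle. This gives meaning to ``clockwise,'' ``left,'' and ``right.'' Properties (B1) and (B2) are local and still hold. Each beam maps injectively onto a straight segment, and distinct beams through a common point have different directions. Their images then meet only once, which gives (B3). So the proofs above apply unchanged. For a wedge, sum the inequality over its disks.
\end{proof}

\section{Future Directions}\label{sec_future}

The freedom at interior vertices in Corollary~\ref{cor_general} lets us settle one of the problems in \cite[Section~4]{Zhu}. A \emph{membrane of type $A_2$}, in the sense of Lam and Postnikov \cite{LP}, is a wedge of triangulated disks and single edges (its \emph{components}), together with a map to the grid that sends edges to panes. It is \emph{minimal} if no membrane with the same boundary loop has fewer triangles. A single edge has perimeter $2$ and one cycle. Zhu conjectured the following.

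\begin{corollary}
Every minimal membrane $P$ of type $A_2$ satisfies $\cyc(P)\le\frac14(\perim(P)+2\comps(P))$. If $P$ is a primitive disk, then equality holds if and only if exactly two cycles have length $3$ and all others have length $4$.
\end{corollary}

\begin{proof}
Membranes are the disk diagrams, or van Kampen diagrams, over the triangular grid. We use the standard cancellation lemma \cite[Section~2]{MW}: if two faces of a disk diagram share an edge and map to the same $2$-cell as mirror images across that edge, then there is a disk diagram with the same boundary loop and fewer faces. It follows that every disk component of a minimal membrane is fold-free. Apply Corollary~\ref{cor_general} to these components, and note that a single edge satisfies the inequality.
\end{proof}

The inequality of Theorem~\ref{thm_runs} uses nothing about the word beyond connectedness and Lemma~\ref{lem_patterns}. Further restrictions on the word might help with Zhu's problem of listing all the primitive polygons that attain equality.

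\begin{question}
Which cyclic words arise as the word of the set of all cycles of a fold-free disk?
\end{question}

Zhu also conjectures a perimeter bound for grid polygons with holes. A beam need not separate such a polygon, so an approach along our lines would first need a substitute for Lemma~\ref{lem_crossing}.

\end{document}
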